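# A Short Proof of the Tight 3-Approximation for a Unit-Demand Buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Lu proved that uniform-ironed-virtual-value item pricing is a tight 3-approximation to the duality relaxation benchmark for a unit-demand buyer with independent values. Their upper bound uses a monotonicity theorem for the benchmark and five successive transformations of the instance. We replace this argument with two inequalities, each proved in a few lines on the original instance. Let $A$ be the total monopoly profit of the items when each costs $T$ to produce. Then the benchmark is at most $T+2A$, and the prices with threshold $T$ earn at least $\min\{T,A\}$. We also derive all the lower bounds in their theorem from one bounded instance. This instance shows that optimal tie-breaking among the prices does not improve the ratio 3, which answers a question of Jin and Lu.

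## 1. Introduction

A seller offers $n$ items to a unit-demand buyer whose values are independent. Let $\mathsf{OIP}$ be the optimal revenue of an item pricing and $\mathsf{OLP}$ the optimal revenue of a menu of lotteries.

**Previous results.** Chawla, Hartline and Kleinberg [CHK07] introduced uniform-ironed-virtual-value (UIVV) item pricing and showed that it 3-approximates $\mathsf{OIP}$. Chawla, Hartline, Malec and Sivan [CHMS10] improved the factor to 2. Chawla, Malec and Sivan [CMS15], and later Cai, Devanur and Weinberg [CDW21], bounded $\mathsf{OLP}$ by the *duality relaxation benchmark* $\mathsf{DRB}$ and showed that UIVV pricing 4-approximates it.

The best known result is due to Jin and Lu [JL24]. They showed that the approximation ratio of UIVV item pricing is

- exactly 3 against $\mathsf{DRB}$, attained with the threshold $\mathsf{DRB}/3$;
- between 2 and 3 against $\mathsf{OLP}$;
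- exactly 2 against $\mathsf{OIP}$.

They also proved the ratio 3 against $\mathsf{DRB}$ for sequential posted pricing in adversarial order, and its optimality within two classes of stopping rules.

To our knowledge, theirs is the only existing proof of the factor 3. It first shows that $\mathsf{DRB}$ is monotone under stochastic dominance. It then applies five reductions (Iron, Truncate, Extend, Scale and Perturb) to reach instances with linear revenue curves, where the ratio can be computed.

**What is new.**

1. We give a direct proof of the factor 3 (Section 3). It uses no monotonicity, no transformation of the instance and no description of the worst cases. Its only input is the textbook description of a monopoly price, which we also prove.
2. One bounded instance gives all the lower bounds above (Section 4). It also covers the "best-UIVV" prices, for which [JL24, §3.7] left a matching lower bound open.

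The new step in the upper bound is Lemma 2. Jin and Lu obtain its inequality for their reduced, semi-linear instances [JL24, §3.3]. We show that it holds for every instance, for a simple reason. Lemma 3 is the classical threshold argument of Samuel-Cahn [SC84], as applied to pricing in [CHMS10].

## 2. Definitions and statement

The values $v_1,\dots,v_n\ge0$, with $n\ge2$, are independent and not all almost surely zero. Their distributions may be irregular and may have atoms. Write $x^+=\max\{x,0\}$.

**Virtual values.** For $q\in(0,1]$ let
$$V_i(q)=\max\{p:\Pr[v_i\ge p]\ge q\},\qquad R_i(q)=qV_i(q),$$
and set $V_i(0)=\infty$. We may write $v_i=V_i(u_i)$ with independent uniform quantiles $u_i\in(0,1]$. Let $\bar R_i$ be the least concave majorant of the revenue curve $R_i$. The *ironed virtual value* of item $i$ is $\varphi_i=\bar R_i'(u_i)$.

For readability, the main text assumes that $R_i(q)\to0$ as $q\to0$, which holds whenever $v_i$ has finite mean. Appendix A removes this assumption.

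**The benchmark.** Let $m_i=\max_{j\ne i}v_j$, and let $i^*$ be an item of highest value, with ties broken by any fixed rule. Thus $m_{i^*}$ is the second-highest value. Define
$$\mathsf{DRB}=\mathbb E\big[\max\{\varphi_{i^*},\,m_{i^*}\}\big].$$

**Selling at posted prices.** Given prices $p_i\in[0,\infty]$, call item $i$ *affordable* if $v_i\ge p_i$. If no item is affordable, nothing is sold. Otherwise:

- *item pricing* sells an item maximizing $v_i-p_i$;
- *sequential posted pricing* sells the first affordable item in a given order.

**UIVV prices.** The *UIVV prices with threshold* $T>0$ are
$$p_i=V_i\big(\Pr[\varphi_i\ge T]\big).$$
In words, $p_i$ is the value at which the ironed virtual value reaches $T$. This is the definition of [JL24], written in quantiles. As in that paper, one may use $\Pr[\varphi_i>T]$ instead, and everything below holds for both variants.

For the lower bounds we allow two further classes of rules from [JL24].

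- Prices are *$T$-compatible* if $V_i(\Pr[\varphi_i\ge T])\le p_i\le V_i(\Pr[\varphi_i>T])$ for all $i$. This allows any choice among values whose ironed virtual value equals $T$. The best-UIVV prices are the best such choice.
- An *acceptance-set rule* fixes sets $\Phi_i\subseteq\mathbb R$ and selects the first item with $\varphi_i\in\Phi_i$. It earns the expected ironed virtual value of the selected item, counting zero if none is selected.

**Theorem.**

**(1)** *On every instance, the UIVV prices with threshold $T=\mathsf{DRB}/3$ earn at least $\mathsf{DRB}/3$. This holds for item pricing and for sequential posted pricing in any order.*

**(2)** *On every instance, there is a threshold whose UIVV prices earn at least $\max\{\mathsf{DRB}/3,\ \mathsf{OLP}/3,\ \mathsf{OIP}/2\}$.*

**(3)** *There are $n$-item instances with bounded values such that, as $n\to\infty$,*
$$\mathsf{DRB}\ge3-o(1)\qquad\text{and}\qquad \mathsf{OLP}\ge\mathsf{OIP}\ge2-o(1),$$
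*while each of the following earns at most $1+3/n$:*

- *item pricing with any threshold $T$ and any $T$-compatible prices;*
- *sequential posted pricing with such prices in the order $n,\dots,1$, even if $T$ and the prices are randomized;*
- *any acceptance-set rule, in its worst order.*

Together, these statements give all the results of [JL24] listed in Section 1.

## 3. The upper bounds

Fix $T$, and imagine that each item costs $T$ to produce. Define
$$g_i(p)=(p-T)^+\Pr[v_i\ge p],\qquad a_i=\sup_p g_i(p),\qquad A=\sum_i a_i,$$
with $g_i(\infty)=0$. Thus $a_i$ is the monopoly profit from selling item $i$ alone.

A monopolist sells until marginal revenue falls to marginal cost, and the ironed virtual value is the marginal revenue. This gives the following standard fact. Appendix A proves it for arbitrary distributions.

**Fact 1** ([Mye81]; see also [BR89]). *The UIVV price $p_i$ with threshold $T$ satisfies $p_i\ge T$ and*
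$$g_i(p_i)=a_i=\mathbb E(\varphi_i-T)^+ .$$

**Lemma 2.** $\mathsf{DRB}\le T+2A$.

*Proof.* Since $v_{i^*}\ge m_{i^*}$, every outcome satisfies
$$\max\{\varphi_{i^*},m_{i^*}\}\ \le\ T+\sum_i(\varphi_i-T)^+ +\sum_i(m_i-T)^+\,\mathbf 1\{v_i\ge m_i\}.$$
The first sum has expectation $A$ by Fact 1. In the second sum, $m_i$ is independent of $v_i$, so it acts as a posted price for item $i$. The $i$-th term therefore has expectation $\mathbb E\,g_i(m_i)\le a_i$. ∎

**Lemma 3.** *The UIVV prices with threshold $T$ earn at least $\min\{T,A\}$, whichever affordable item is sold.*

*Proof.* Let $z$ be the probability that no item is affordable. Every sale brings at least $T$. It brings a further $p_i-T$ when $i$ is the only affordable item. By independence and Fact 1, the revenue is at least
$$(1-z)T+\sum_i g_i(p_i)\prod_{j\ne i}\Pr[v_j<p_j]\ \ge\ (1-z)T+zA\ \ge\ \min\{T,A\}.\qquad∎$$

**Proof of (1).** Take $T=\mathsf{DRB}/3$. Lemma 2 gives $3T\le T+2A$, so $A\ge T$. By Lemma 3, the revenue is at least $T$. ∎

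This completes the proof of the factor 3. It also shows where the earlier factor 4 is lossy. Bounding the virtual-value term and the second-highest value separately gives $T+A$ for each, and so $2T+2A$ in total. Subtracting $T$ before splitting the maximum pays for it only once.

**Proof of (2).** Under any item prices $p'$, the buyer pays at most $T+\sum_{i:\,v_i\ge p_i'}(p_i'-T)^+$. Taking expectations gives, for every $T\ge0$,
$$\mathsf{OIP}\le T+A. \tag{$*$}$$

Each $a_i$ is nonincreasing and 1-Lipschitz as a function of $T$, and $A>0$ at $T=0$. So there is a unique $T^*>0$ at which $A=T^*$. (This choice of threshold goes back to [SC84].)

By Lemma 3, the UIVV prices with threshold $T^*$ earn at least $T^*$. Lemma 2 gives $\mathsf{DRB}\le3T^*$, and $(*)$ gives $\mathsf{OIP}\le2T^*$. Finally, $\mathsf{OLP}\le3T^*$ follows from the inequality $\mathsf{OLP}\le\mathsf{DRB}$ of [CMS15, CDW21], which [JL24] also quotes. Alternatively, Appendix B proves $\mathsf{OLP}\le T+2A$ directly. ∎

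## 4. One instance for all the lower bounds

We prove (3) with a truncated version of the second example in [JL24, §3.7]. Let
$$v_i=c_i+w_i,\qquad c_i=1+\frac{i}{n^2},\qquad w_i=\min\Big\{\frac1{nu_i},\,n\Big\}.$$
Then $\Pr[w_i\ge x]=1/(nx)$ for $1/n\le x\le n$. Call item $i$ *capped* if $w_i=n$. This event has probability $n^{-2}$ and is the only atom of $v_i$.

The curve $R_i(q)=c_iq+\min\{nq,1/n\}$ is concave. Hence $\varphi_i=c_i+n$ if $i$ is capped, and $\varphi_i=c_i$ otherwise. All values and virtual values are at most $n+2$.

**The benchmark is at least $3-o(1)$.** Let $C$ be the event that some item is capped. Then $n\Pr[C]=n\big(1-(1-n^{-2})^n\big)\to1$.

On $C$ we have $\max\{\varphi_{i^*},m_{i^*}\}\ge1+n$. Indeed, the first term is at least $1+n$ if $i^*$ is capped, and the second is if another item is capped. Off $C$ we use $m_{i^*}\ge1+w_{(2)}$, where $w_{(2)}$ is the second largest of the $w_i$.

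Put $\mu_i=\max_{j\ne i}w_j$. Conditioning on $\mu_i$ as in Lemma 2,
$$\mathbb E\big[w_{(2)}\mathbf 1_{C^c}\big]
=\sum_i\mathbb E\big[\mu_i\mathbf 1\{\mu_i<w_i<n\}\big]
=\sum_i\mathbb E\Big[\mu_i\Big(\frac1{n\mu_i}-\frac1{n^2}\Big)\Big]
=1-\frac{\mathbb E\mu_1}{n}.$$
Since $\mathbb E\mu_1\le n\,\mathbb Ew_1=1+2\ln n$, we obtain
$$\mathsf{DRB}\ \ge\ 1+n\Pr[C]+1-\frac{1+2\ln n}{n}\ \longrightarrow\ 3 .$$

**Optimal item pricing earns at least $2-o(1)$.** Price item 1 at $c_1$ and each other item $j$ at $c_j+n-1$. The buyer always buys and pays at least 1. If $w_1<1$ and some item $j\ge2$ is capped, he strictly prefers $j$ to item 1 and so pays at least $n$. Hence
$$\mathsf{OIP}\ \ge\ 1+(n-1)\Big(1-\frac1n\Big)\Big(1-(1-n^{-2})^{n-1}\Big)\ \longrightarrow\ 2 .$$

**Compatible prices earn at most $1+3/n$.** Fix $T$ and $T$-compatible prices. They have the following form.

- If $c_i>T$, then $p_i=c_i+1/n\le1+2/n$.
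- If $c_i<T$, then $p_i\ge c_i+n$.
- At most one index $k$ has $c_k=T$.

Let $S=\{i:p_i<c_i+n\}$, so that $\{i:c_i>T\}\subseteq S\subseteq\{i:c_i\ge T\}$. Let $z$ be the probability that no item of $S$ is affordable.

Suppose some item of $S$ is affordable. Then almost surely the item sold lies in $S$. For sequential pricing, this is because $S$ comes first in the order $n,\dots,1$. For item pricing, an affordable item of $S$ almost surely gives positive utility, while an item outside $S$ never does.

The payment in this case is at most $1+2/n$, plus the term $(p_k-c_k)\mathbf 1\{w_k\ge p_k-c_k\}$ if $k$ exists and lies in $S$. That extra term has expectation at most $1/n$.

Now suppose no item of $S$ is affordable. A sale then requires a capped item outside $S$. By independence this has conditional probability at most $1/n$, and the payment is at most $n+2$.

In total, the revenue is at most
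$$(1-z)\Big(1+\frac2n\Big)+\frac1n+z\cdot\frac{n+2}{n}=1+\frac3n .$$
The order does not depend on $T$ or on the prices, so the bound still holds after averaging over any random choice of them.

**Acceptance-set rules earn at most $1+3/n$.** If $c_i\in\Phi_i$ for some $i$, put that item first. Unless it is capped, the rule selects it and collects $c_i$. So the rule earns at most $1+1/n+(n+2)/n^2\le1+3/n$.

If there is no such $i$, the rule selects only capped items. It then earns at most $n\cdot n^{-2}\cdot(n+2)=1+2/n$. This proves (3). ∎

*Remark.* Setting every $c_i=0$ recovers the bound $\sup \mathsf{DRB}/\mathsf{OIP}\ge2$ of [JL24] as well. The same computation gives $\mathsf{DRB}\ge2-o(1)$, while $(*)$ with $T=0$ gives $\mathsf{OIP}\le1$.

## Appendix A. Proof of Fact 1, and heavy tails

Drop the index $i$ and set $R(0)=r:=\limsup_{q\to0}R(q)$. The main text is the case $r=0$. We take $r<\infty$, since otherwise one item alone yields unbounded revenue and there is no finite benchmark to approximate.

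The function $R$ is upper semicontinuous, so $K=\{(q,y):0\le q\le1,\ 0\le y\le R(q)\}$ is compact. Its convex hull is the region under $\bar R$. Hence $\bar R$ is continuous, $\bar R(0)=r$, and
$$\bar R(q)-Tq=r+\int_0^q\big(\bar R'(u)-T\big)\,du .$$
The integrand is nonincreasing. So the maximum over $q$ is
$$M=r+\mathbb E(\varphi-T)^+,$$
and the maximizers form the interval from $\Pr[\varphi>T]$ to $\Pr[\varphi\ge T]$.

Let $\hat q$ be either endpoint of this interval, so that $\hat p=V(\hat q)$ is the UIVV price. The point $(\hat q,\bar R(\hat q))$ is an extreme point of the convex hull of $K$, so it lies in $K$. Therefore $R(\hat q)-T\hat q=M$.

*No price has profit above $M$.* If $p\ge T$ and $q=\Pr[v\ge p]>0$, then $p\le V(q)$, and so $g(p)\le R(q)-Tq\le M$. All other prices have $g(p)=0\le M$.

*The UIVV price has profit $M$.* If $\hat q>0$, then $(\hat p-T)\hat q=M\ge0$, so $\hat p\ge T$. Since $\Pr[v\ge\hat p]\ge\hat q$, we get $g(\hat p)\ge M$. If $\hat q=0$, then $\hat p=\infty$ and $M=r$, which equals $g(\infty)$ when $r=0$. This proves Fact 1. ∎

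**The case $r>0$.** Jin and Lu interpret $r_i$ as the contribution of an infinite virtual value of infinitesimal probability. This adds $\sum_ir_i$ to $\mathsf{DRB}$, and an infinite price is read as a limit of finite prices. Both lemmas hold under these conventions.

When $\hat q=0$, choose $q_t\to0$ with $R(q_t)\to r$. The prices $V(q_t)$ tend to infinity, and $g(V(q_t))\ge R(q_t)-Tq_t\to M$. So in all cases
$$a_i=r_i+\mathbb E(\varphi_i-T)^+ .$$

In Lemma 2, the first sum now has expectation $A-\sum_ir_i$, which offsets the added term exactly. The proof of Lemma 3 shows that any prices $p_i\ge T$ earn at least $\min\{T,\sum_ig_i(p_i)\}$. Along the prices just chosen, this tends to $\min\{T,A\}$. The rest of Section 3 is unchanged.

## Appendix B. Lotteries without duality

This appendix is not needed for parts (1) and (3). It shows directly that $\mathsf{OLP}\le T+2A$, so that part (2) need not rely on the inequality $\mathsf{OLP}\le\mathsf{DRB}$. The idea of separating the favorite item from the others is from [CMS15].

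Let a buyer of type $v$ choose a lottery $x(v)\ge0$, with $\sum_jx_j(v)\le1$, at price $\ell(v)$. His utility is $U(v)=x(v)\cdot v-\ell(v)\ge0$. Put
$$Y_i=\big(x_i(v)(v_i-T)-U(v)\big)^+ .$$
Then
$$\ell(v)\ \le\ T+\sum_jx_j(v)(v_j-T)-U(v)\ \le\ T+Y_{i^*}+(m_{i^*}-T)^+ .$$
As in Lemma 2, the last term has expectation at most $A$. So it suffices to show $\mathbb EY_i\le a_i$ for each $i$.

Fix $v_{-i}$ and write $x_i(s)=x_i(s,v_{-i})$. By the standard characterization of truthfulness [Mye81], applied in coordinate $i$, the function $x_i(s)$ is nondecreasing and
$$U(v)-U(T,v_{-i})=\int_T^{v_i}x_i(s)\,ds .$$
Let $P\in[0,\infty]$ be a random price, independent of $v_i$, whose distribution function on $[0,\infty)$ is the right-continuous version of $x_i$.

If $v_i\le T$, then $Y_i=0$. If $v_i>T$, then since $U(T,v_{-i})\ge0$,
$$Y_i\le\int_T^{v_i}\big(x_i(v_i)-x_i(s)\big)\,ds\le\int_T^{v_i}\Pr\nolimits_P[s<P\le v_i]\,ds=\mathbb E_P\big[(P-T)^+\mathbf 1\{P\le v_i\}\big].$$
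Averaging over $v_i$ gives $\mathbb E[Y_i\mid v_{-i}]\le\mathbb E\,g_i(P)\le a_i$. ∎
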